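\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}
\def\bs{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{An elementary construction of isospectral towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Linowitz's theorem that every dimension $n\geq 2$
carries arbitrarily large families of towers of closed manifolds which are
isospectral and non-isometric at every stage. The proof needs only a finite
field and a compactness argument. It produces towers of double covers, and the
manifolds may be taken to be hyperbolic in all dimensions.
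\end{abstract}

\maketitle

\section{Introduction}

Two closed Riemannian manifolds are \textit{isospectral} if their Laplacians
have the same eigenvalues with the same multiplicities. Such manifolds need not
be isometric. Vign\'eras \cite{vigneras} found examples in every dimension
$n\geq2$ using quaternion orders, and Sunada \cite{sunada} showed how to obtain
examples from almost conjugate subgroups of a finite group of isometries.
Brooks, Gornet and Gustafson \cite{bgg} applied Sunada's method to produce
arbitrarily large sets of isospectral surfaces.

A \textit{tower} is an infinite sequence $\cdots\to M_2\to M_1\to M_0$ of finite
Riemannian covers. Towers $\{M_i\}$ and $\{N_i\}$ are \textit{isospectral} if at
each stage $i$ the manifolds $M_i$ and $N_i$ are isospectral and non-isometric.
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{theorem:main}
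Let $m,n\geq 2$. There are infinitely many families of $m$ pairwise isospectral
towers of closed, connected, orientable Riemannian $n$-manifolds. One can
arrange in addition that the manifolds are hyperbolic, that every cover in the
towers has degree two, and that no manifold occurs in two of the families.
\end{theorem}

The first assertion is the main theorem of Linowitz \cite{linowitz}, whose
manifolds are hyperbolic for $n=2,3$. His proof rests on class field theory, the
embedding theory of quaternion orders and, through Vign\'eras' criterion, the
trace formula. The work closest to ours is that of McReynolds \cite{mcreynolds},
who obtained pairs of isospectral towers from Sunada's method. Following an idea
of Belolipetsky and Lubotzky \cite{bl}, he constructs many isospectral covers
and bounds the number that can be isometric to one another. His towers require
strong approximation, the Chebotarev density theorem and a bound on the number
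of conjugate congruence subgroups. For large sets of hyperbolic manifolds he
gives a second argument, based on non-arithmetic lattices and Margulis'
commensurator theorem.

We keep this counting strategy but need none of these tools. All of our lattices
contain one fixed infinite normal subgroup, and compactness then confines every
possible isometry, at every stage, to a fixed finite list of cosets
(Lemma~\ref{lemma:finite}). The proof of that lemma adapts the classical
argument that the normalizer of a lattice is discrete. A related finiteness
statement, for maximal lattices, is used in \cite{bc}. Isospectrality comes from
groups of translations in a finite affine group. These groups, and the character
computation we make with them, appear in work of Leininger, McReynolds, Neumann
and Reid \cite[\S2.3]{lmnr}.

Linowitz has a second theorem, that in dimensions two and three his examples are
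not of Sunada type. The towers just described are of Sunada type, so we recover
that conclusion by a separate construction.

\begin{theorem}\label{theorem:notsunada}
Let $m\geq2$ and $n\in\{2,3\}$. There are infinitely many families of $m$
pairwise isospectral towers of closed orientable hyperbolic $n$-manifolds in
which no two manifolds at the same stage cover a common orbifold. In particular
these manifolds do not arise from Sunada's method.
\end{theorem}

This supplement does rely on the classical arithmetic of maximal orders. It is
confined to Section~\ref{section:sunada} and plays no part in the proof of
Theorem~\ref{theorem:main}.

\section{Hyperbolic manifolds with free quotients}\label{section:prelims}

We recall some standard hyperbolic geometry; see \cite{ratcliffe}. Regard
$\HH^n$ as the upper sheet of the hyperboloid $\langle x,x\rangle=-1$ in
$\RR^{n,1}$, and let $G$ be its full isometry group. Points at infinity are rays
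in the positive light cone, and non-proportional null vectors are never
orthogonal. A closed hyperbolic manifold is a quotient $\Gamma\bs\HH^n$ by a
torsion-free cocompact lattice $\Gamma\subset G$. Two such manifolds are
isometric exactly when their lattices are conjugate in $G$. Each non-trivial
element of $\Gamma$ translates along a unique axis, which has an attracting and
a repelling endpoint.

Call a torsion-free cocompact lattice \textit{admissible} if it preserves
orientation and maps onto the free group $F$ of rank two. Admissible lattices
exist in every dimension.

\begin{itemize}
\item For $n=2$ take the group
$\langle a_1,b_1,a_2,b_2\mid[a_1,b_1][a_2,b_2]\rangle$ of a hyperbolic surface
of genus two. Killing $b_1$ and $b_2$ maps it onto $F$.

\item For $n=3$ let $R$ be the reflection group of the right-angled
dodecahedron. Its commutator subgroup $\Gamma$ has finite index and preserves
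orientation, and it is torsion-free because the point stabilizers of $R$ inject
into $R/\Gamma$. Killing all the generators except those of three pairwise
non-adjacent faces maps $R$ onto $\ZZ/2*\ZZ/2*\ZZ/2$. The image of $\Gamma$ is
the commutator subgroup of this free product, which is free of rank five.

\item For any $n$, Lubotzky \cite{lubotzky} showed that the cocompact arithmetic
lattice defined by the form $x_1^2+\cdots+x_n^2-\sqrt2\,x_0^2$ over
$\ZZ[\sqrt2]$ has a finite index subgroup with a non-abelian free quotient.
Every smaller subgroup of finite index also has such a quotient, so by Selberg's
lemma one of them is admissible.
\end{itemize}

Only the first example is needed for the first assertion of
Theorem~\ref{theorem:main}. The other two serve to make the manifolds
hyperbolic when $n\geq3$.

\section{Towers from chains of subgroups}

Our towers will correspond to descending chains in an admissible lattice.

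\begin{theorem}\label{theorem:chains}
For every admissible lattice $\Gamma$ there is a constant $C\geq1$ with the
following property. If $m\geq2$ and $q\geq 6Cm+2$ is a power of two, then there
are chains of subgroups $\Gamma\supset\Gamma_0^j\supset\Gamma_1^j\supset\cdots$,
for $1\leq j\leq m$, such that for every $i\geq0$:
\begin{enumerate}
\item each $\Gamma_i^j$ has index $2^{i-2}q(q-1)$ in $\Gamma$;
\item the manifolds $\Gamma_i^1\bs\HH^n,\dots,\Gamma_i^m\bs\HH^n$ are
isospectral;
\item no two of $\Gamma_i^1,\dots,\Gamma_i^m$ are conjugate in $G$.
\end{enumerate}
\end{theorem}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Fix an admissible $\Gamma$. For each large power of two $q$, the manifolds
$M_i^j=\Gamma_i^j\bs\HH^n$ form $m$ pairwise isospectral towers of double
covers. The volume of $M_i^j$ determines the index in (1), whose odd part is
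$q-1$. Hence different values of $q$ give families with no manifold in common.

To obtain the first assertion from the genus two surface alone, multiply each
surface $M_i^j$ by a fixed flat torus $T$ of dimension $n-2$. The eigenvalues of
a product are the sums of those of its factors, so isospectrality persists. So
does non-isometry, because the $(-1)$-eigenspaces of the Ricci tensor of
$M_i^j\times T$ are tangent to a foliation whose leaves are copies of $M_i^j$.
\end{proof}

\section{Proof of Theorem \ref{theorem:chains}}

\subsection{A finiteness lemma}
Fix a surjection $\Gamma\to F$ and let $\Delta$ be its kernel. The fundamental
group of a closed aspherical manifold of dimension at least two is not free, so
$\Delta\neq1$.

\begin{lemma}\label{lemma:finite}
The set $S=\{g\in G: g\Delta g^{-1}\subseteq\Gamma\}$ is a finite union of
cosets $\Gamma g_1,\dots,\Gamma g_C$.
\end{lemma}

\begin{proof}
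The union of the axes of the non-trivial elements of $\Delta$ is non-empty and
$\Gamma$-invariant. It therefore comes within a bounded distance of every point
of $\HH^n$, and so lies in no hyperplane. Thus the endpoints of these axes span
$\RR^{n,1}$, and we can choose $a_0,\dots,a_n\in\Delta$ whose attracting
endpoints are represented by a basis $v_0,\dots,v_n$ of null vectors.

If $h\in G$ commutes with every $a_r$, then $hv_r=c_rv_r$ with $c_r>0$. For
$r\neq s$ we have $\langle v_r,v_s\rangle\neq0$ and hence $c_rc_s=1$. As there
are at least three indices, every $c_r$ equals $1$, and $h=1$.

Clearly $\Gamma S=S$. Suppose that $h_1,h_2,\ldots\in S$ lie in distinct cosets.
Since $\Gamma\bs G$ is compact, after changing representatives and passing to a
subsequence we may assume that the $h_k$ converge in $G$. For each $r$ the
sequence $h_ka_rh_k^{-1}$ then converges and lies in the discrete group
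$\Gamma$, so it is eventually constant. For large $k$ the element
$h_k^{-1}h_{k+1}$ thus commutes with every $a_r$. Hence $h_k=h_{k+1}$, a
contradiction.
\end{proof}

The number $C$ of cosets is the constant in Theorem~\ref{theorem:chains}. Note
that it has been fixed before $q$ is chosen.

\subsection{The chains}
Let $\omega$ generate $\FF_q^\times$, and let $A=\FF_q\rtimes\ZZ$ with
multiplication $(x,k)(y,l)=(x+\omega^ky,\,k+l)$. The elements $(1,0)$ and
$(0,1)$ generate $A$, so there is a surjection $\varphi:\Gamma\to F\to A$ which
kills $\Delta$. Put $d_i=2^i(q-1)$, so that $\omega^{d_i}=1$. For an additive
subgroup $V$ of $\FF_q$ define
\[
\Gamma_i(V)=\varphi^{-1}(V\times d_i\ZZ).
\]
These subgroups contain $\Delta$ and decrease with $i$. If
$\varphi(\gamma)=(x,k)$, then
\begin{equation}\label{equation:conjugate}
\gamma\,\Gamma_i(V)\,\gamma^{-1}=\Gamma_i(\omega^kV).
\end{equation}
Call $V$ a \textit{plane} if it has four elements. There are $(q-1)(q-2)/6$
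planes. For each of them $\Gamma_i(V)$ has index $qd_i/4$, as required in (1).

\subsection{Isospectrality}
The finite group $\Gamma/\Gamma_i(0)=\FF_q\rtimes\ZZ/d_i\ZZ$ acts freely and
isometrically on $Y=\Gamma_i(0)\bs\HH^n$, and $\Gamma_i(V)\bs\HH^n=V\bs Y$. Let
$E$ be the $\lambda$-eigenspace of the Laplacian of $Y$, and let $\chi(v)$ be
the trace of $v\in\FF_q$ on $E$. The non-zero elements of $\FF_q$ are all
conjugate in our finite group. For any plane $V$, the multiplicity of $\lambda$
on $V\bs Y$ is therefore
\[
\dim E^V=\frac14\sum_{v\in V}\chi(v)=\frac{\chi(0)+3\chi(1)}{4}.
\]
This does not depend on $V$, so (2) holds for any choice of planes.

\subsection{Non-isometry}
Say that planes $V$ and $W$ are \textit{linked} if $\Gamma_i(V)$ and
$\Gamma_i(W)$ are conjugate in $G$ for at least one $i$. We claim that a given
$V$ is linked to at most $C(q-1)$ planes, itself included.

Suppose that $g\Gamma_i(V)g^{-1}=\Gamma_i(W)$. Since
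$\Delta\subseteq\Gamma_i(V)$ we have $g\in S$, so $g\in\Gamma g_s$ for some
$s\leq C$. By \eqref{equation:conjugate}, $W$ is a scalar multiple of a plane
$U$ satisfying
\begin{equation}\label{equation:representative}
g_s\Gamma_i(V)g_s^{-1}=\Gamma_i(U).
\end{equation}
For each $s$ at most one plane $U$ arises in this way, whatever the value of
$i$. Indeed, if \eqref{equation:representative} holds for both $(i,U)$ and
$(i',U')$ with $i\leq i'$, then $\Gamma_{i'}(U')\subseteq\Gamma_i(U)$. This
gives $U'\subseteq U$ and so $U'=U$. There are $C$ choices of $s$ and $q-1$
scalars, which proves the claim.

Since $q\geq6Cm+2$, there are at least $mC(q-1)$ planes. We can therefore pick
$V_1,\dots,V_m$ one at a time, each linked to none of its predecessors. The
groups $\Gamma_i^j=\Gamma_i(V_j)$ satisfy (1)--(3). This proves
Theorem~\ref{theorem:chains}, and with it Theorem~\ref{theorem:main}. \qed

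\section{Towers not of Sunada type}\label{section:sunada}

Manifolds produced by Sunada's method have the form $H_1\bs Y$ and $H_2\bs Y$
for subgroups $H_1,H_2$ of a finite group $H$ of isometries of $Y$, so both
cover the orbifold $H\bs Y$. Chen \cite{chen} showed that Vign\'eras' examples
do not arise in this way. To prove Theorem~\ref{theorem:notsunada} we take
principal congruence covers of examples of her kind; see \cite{km} for recent
work on the spectra of such covers. We place the level at a ramified prime,
where membership in a congruence subgroup depends only on the trace. This avoids
the non-maximal orders of \cite{linowitz}.

By genus theory there is a quadratic field $K$, real if $n=2$ and imaginary if
$n=3$, whose class group has $2$-rank at least $m$. Let $p$ be an odd prime
inert in $K$. Let $B/K$ be the quaternion algebra ramified at $p$ and at one
other place, namely a real place if $n=2$ and a second inert prime if $n=3$. The
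group $P=B^\times/K^\times$ embeds in $G$. For a maximal order $\OO$ of $B$, let
$\OO^1$ be its group of elements of reduced norm one, and let $N(\OO)$ be the
group of orientation-preserving elements of $P$ normalizing $\OO$. We use the
following classical facts; see \cite{mr} for (a)--(c).

\begin{enumerate}
\item[(a)] The conjugacy classes of maximal orders are indexed by the quotient
of the ray class group for the ramified real places by the squares and the
ramified primes. Our ramified primes are principal, so there are at least
$2^m\geq2m$ classes.

\item[(b)] The images of the groups $\OO^1$ are commensurable cocompact lattices
of equal covolume, each of finite index in $N(\OO)$. Their commensurator in $G$
contains $P$ with index at most two, and its orientation-preserving elements lie
in $P$.

\item[(c)] The group $\OO^1$ is dense in $\prod_\nu\OO_\nu^1$, where $\nu$ runs
over the finite primes.

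\item[(d)] Let $\Omega$ be an $\OO_K$-order in a quadratic field extension
$L/K$. Since $B$ ramifies at a finite prime, the number $e(\Omega)$ of
$\OO^1$-conjugacy classes of $K$-embeddings $\sigma:L\to B$ with
$\sigma^{-1}(\OO)=\Omega$ does not depend on $\OO$; see \cite{cf} and
\cite[Chapters 30--31]{voight}.

\item[(e)] Torsion-free cocompact lattices in $SL_2(\RR)$, or in
$SL_2(\mathbb C)$, with equal covolumes and equally many conjugacy classes of
each trace define isospectral manifolds \cite{vigneras}.
\end{enumerate}

Let $\Lambda_i(\OO)=\OO^1\cap(1+p^{i+1}\OO)$. This normal subgroup of $\OO^1$ is
torsion-free by Minkowski's lemma, and we identify it with its image in $G$. By
(c) its index $D_i$ in $\OO^1$ can be computed in the unique maximal order of
$B_p$, so $D_i$ is independent of $\OO$ and strictly increases with $i$.

\begin{lemma}\label{lemma:maximal}
The only maximal order normalized by $\Lambda_i(\OO)$ is $\OO$, and every
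orientation-preserving lattice $\Theta\supseteq\Lambda_i(\OO)$ lies in $N(\OO)$.
\end{lemma}

\begin{proof}
At a ramified prime there is only one maximal order, so it suffices to consider
a prime $\nu$ at which $B$ splits. By (c), $\Lambda_i(\OO)$ is dense in
$\OO_\nu^1$. Its only fixed point in the tree of maximal orders of $B_\nu$ is
therefore the vertex $\OO_\nu$, which proves the first statement. By (b) we have
$\Theta\subset P$. The $\Theta$-orbit of $\OO_\nu$ is finite, so $\Theta$ fixes
a point of the tree, and this point must be $\OO_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:notsunada}]
The order $\OO_p$ consists of all elements of $B_p$ of integral reduced norm,
and for $x\in\OO^1$ the reduced norm of $x-1$ is $2-\tr x$. Hence
\[
\Lambda_i(\OO)=\{x\in\OO^1:\ \tr x\equiv2 \bmod p^{2i+2}\}.
\]
Let $\tau\in\OO_K$, $\tau\neq2$, satisfy this congruence. The elements of
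$\OO^1$ of trace $\tau$ correspond to the embeddings $\sigma$ of
$L=K[t]/(t^2-\tau t+1)$ in $B$ for which $\Omega=\sigma^{-1}(\OO)$ contains $t$.
There are none unless $L$ is a field. The centralizer of $\sigma(t)$ in $\OO^1$
is $\sigma(\Omega^1)$, so the $\OO^1$-conjugacy class of $\sigma(t)$ splits into
$D_i/[\Omega^1:\Omega^1_i]$ classes of $\Lambda_i(\OO)$. Here $\Omega_i^1$ is
the subgroup of the norm one group $\Omega^1$ cut out by the same congruence on
the trace. Thus $\Lambda_i(\OO)$ has
\[
\sum_{\Omega\ni t}\frac{e(\Omega)\,D_i}{[\Omega^1:\Omega_i^1]}
\]
conjugacy classes of trace $\tau$. By (b), (d) and (e), the spectrum of
$\Lambda_i(\OO)\bs\HH^n$ does not depend on $\OO$.

Suppose that $\Lambda_i(\OO)\bs\HH^n$ and $\Lambda_i(\OO')\bs\HH^n$ cover a
common orbifold, as they do if they are isometric. Then for some $g\in G$ the
groups $\Lambda_i(\OO)$ and $g\Lambda_i(\OO')g^{-1}$ generate an
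orientation-preserving lattice. By Lemma~\ref{lemma:maximal} this lattice lies
in $N(\OO)$. So $g^{-1}N(\OO)g$ contains $\Lambda_i(\OO')$, and the lemma gives
$g^{-1}N(\OO)g\subseteq N(\OO')$. By symmetry,
\[
g^{-1}N(\OO)g=N(\OO').
\]
Any $g$ satisfying this equation lies in the commensurator, and $N(\OO')$
determines $\OO'$ by the lemma. By (b), for a given $\OO$ the equation is
therefore solvable for at most two conjugacy classes of orders $\OO'$. By (a) we
can choose $m$ maximal orders whose groups $N(\OO)$ are pairwise non-conjugate
in $G$, and their towers $\{\Lambda_i(\OO)\bs\HH^n\}$ have the required
properties. Letting $p$ vary gives infinitely many algebras $B$, hence families
in infinitely many commensurability classes \cite[\S8.4]{mr}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bc} M. Belolipetsky and T. Cheetham-West, \textit{Normalizers of
lattices and isometry groups of arithmetic hyperbolic manifolds},
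arXiv:2607.28949.

\bibitem{bl} M. Belolipetsky and A. Lubotzky, \textit{Finite groups and
hyperbolic manifolds}, Invent. Math. \textbf{162} (2005), 459--472.

\bibitem{bgg} R. Brooks, R. Gornet and W. H. Gustafson, \textit{Mutually
isospectral Riemann surfaces}, Adv. Math. \textbf{138} (1998), 306--322.

\bibitem{chen} S. Chen, \textit{Constructing isospectral but non-isometric
Riemannian manifolds}, Canad. Math. Bull. \textbf{35} (1992), 303--310.

\bibitem{cf} T. Chinburg and E. Friedman, \textit{An embedding theorem for
quaternion algebras}, J. London Math. Soc. \textbf{60} (1999), 33--44.

\bibitem{km} J. Katz and D. B. McReynolds, \textit{Isospectral congruence
manifolds, spectral rigidity, and a converse to Vign\'eras}, arXiv:2610.39874.

\bibitem{lmnr} C. J. Leininger, D. B. McReynolds, W. D. Neumann and A. W. Reid,
\textit{Length and eigenvalue equivalence}, Int. Math. Res. Not. (2007);
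arXiv:math/0606343.

\bibitem{linowitz} B. Linowitz, \textit{Isospectral towers of Riemannian
manifolds}, New York J. Math. \textbf{18} (2012), 451--461; arXiv:1201.5147.

\bibitem{lubotzky} A. Lubotzky, \textit{Free quotients and the first Betti
number of some hyperbolic manifolds}, Transform. Groups \textbf{1} (1996),
71--82.

\bibitem{mr} C. Maclachlan and A. W. Reid, \textit{The arithmetic of hyperbolic
$3$-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{mcreynolds} D. B. McReynolds, \textit{Isospectral locally symmetric
manifolds}, Indiana Univ. Math. J. \textbf{63} (2014), 533--549;
arXiv:math/0606540.

\bibitem{ratcliffe} J. G. Ratcliffe, \textit{Foundations of hyperbolic
manifolds}, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem{sunada} T. Sunada, \textit{Riemannian coverings and isospectral
manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

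\bibitem{vigneras} M.-F. Vign\'eras, \textit{Vari\'et\'es riemanniennes
isospectrales et non isom\'etriques}, Ann. of Math. \textbf{112} (1980),
21--32.

\bibitem{voight} J. Voight, \textit{Quaternion algebras}, Graduate Texts in
Mathematics 288, Springer, 2021.

\end{thebibliography}

\end{document}
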